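\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\vec{s}}
\newcommand{\wE}{\widehat{E}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
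\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Free resolutions of signed Selmer groups without the cotorsion hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Let $K/F$ be a finite Galois extension of number fields. Lim proved that the dual non-primitive signed Selmer groups of an elliptic curve over the cyclotomic $\Zp$-extension of $K$ have a free resolution of length one over $\La[\Gal(K/F)]$, provided that they are $\La$-torsion. For general $K$ this proviso is an open conjecture. For $p=3$ we remove it for a positive proportion of the curves in every mod $3$ congruence class that has surjective Galois representation and satisfies Lim's local conditions. The Galois group and the signs are arbitrary, and nothing is assumed about $\mu$-invariants. The proof combines a cotorsion criterion, valid for every odd $p$, with a sieve for the values of a binary quartic form. We also show that the hypothesis $\theta\le 1$ in Lim's quasi-projectivity theorem is sharp: the conclusion can fail when $\theta=2$.
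\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, $F$ a number field and $K/F$ a finite Galois extension with group $G$. We consider elliptic curves $E$ over $F$ subject to the following conditions.
\begin{itemize}
\item[(S1)] $E$ has good reduction above $p$.
\item[(S2)] The reduction is supersingular at one or more primes above $p$.
\item[(S3)] Each supersingular prime $u\mid p$ is unramified in $K/F$ and has $F_u=\Qp$ and $a_u(E)=0$.
\end{itemize}
Write $F_\infty$ and $K_\infty$ for the cyclotomic $\Zp$-extensions, $\Ga=\Gal(F_\infty/F)=\Gal(K_\infty/K)$ and $\La=\Zp[[\Ga]]$. Let $\s$ be a choice of sign at each supersingular prime of $F$ above $p$, and let $\Si_0$ be a finite set of finite primes of $F$ not dividing $p$. Kobayashi's plus/minus norm groups \cite{Kob} give a signed Selmer group over $K_\infty$ with no condition above $\Si_0$. Its Pontryagin dual $X^{\s}_{\Si_0}(E/K_\infty)$ is a finitely generated $\La[G]$-module. We omit $\Si_0$ when it is empty.

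Let $\Phi_{K/F}$ be the set of primes $v\nmid p$ whose inertia group in $G$ has order divisible by $p$. For a torsion $\La$-module $X$, let $\theta(X)$ be the least $j\ge0$ such that $p^jX$ is finitely generated over $\Zp$. Extending Greenberg's work on ordinary curves \cite{G11}, Lim proved the following.

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{Lim}}]\label{Lim}
Assume (S1)--(S3), let $\Si_0\supseteq\Phi_{K/F}$, and put $X=X^{\s}_{\Si_0}(E/K_\infty)$. Suppose that $X^{\s}(E/K_\infty)$ is $\La$-torsion.
\begin{itemize}
\item[(a)] If $\theta(X^{\s}(E/K_\infty))\le1$, then $X/X[p]$ is a quasi-projective $\Zp[G]$-module.
\item[(b)] If each ordinary prime above $p$ is non-anomalous for $E/K$ or at most tamely ramified in $K/F$, then $X$ has a free resolution of length one over $\La[G]$.
\end{itemize}
\end{theorem}

The torsion hypothesis is conjectured to hold always. It is known when $E$ is defined over $\Q$, the field $K$ is abelian over $\Q$ and the signs agree, by the work of Kato \cite{K} and Kobayashi \cite{Kob}; see \cite[Remark 1.4]{KO}. It can be verified in individual cases by descent. When the $\mu$-invariant vanishes, it passes to congruent curves \cite{Kim} and to Galois $p$-extensions \cite{Kat}. The extension of Theorem \ref{Lim} by Forr\'as and M\"uller \cite{FM} keeps the hypothesis, and the recent vanishing theorems for $\mu$ at large primes \cite{PT} concern abelian fields. We know of no earlier result which supplies, for an arbitrary Galois extension $K/\Q$ unramified at $p$, even one curve over $\Q$ to which Theorem \ref{Lim} applies.

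Our main result makes part (b) unconditional for many curves, whatever the group $G$. Given $E_0/F$, the curves whose $3$-torsion is symplectically isomorphic to $E_0[3]$ form a family $E_t$ with $t\in\PP^1(F)$. We order them by the height of $t$.

\begin{thm2}[Theorem \ref{main}]
Let $p=3$. Suppose that $E_0$ satisfies (S1)--(S3) and has surjective mod $3$ representation. Then, for a set of $t$ of positive lower density, the curve $E_t$ has the same reduction as $E_0$ at each prime above $3$, and the following hold for every choice of signs $\s$.
\begin{itemize}
\item[(a)] $X^{\s}(E_t/K_\infty)$ is $\La$-torsion.
\item[(b)] If each ordinary prime above $3$ is non-anomalous for $E_0/K$ or at most tamely ramified in $K/F$, then $X^{\s}_{\Si_0}(E_t/K_\infty)$ has a free resolution of length one over $\La[G]$ for every $\Si_0\supseteq\Phi_{K/F}$.
\end{itemize}
\end{thm2}

Nothing is assumed about the Selmer groups of $E_0$. For instance, the theorem applies to $E_0=X_0(17)$ and any finite Galois extension $K/\Q$ unramified at $3$. For the curves so obtained, the characteristic elements have the integrality property considered in \cite{Lim}, and $E_t(K_\infty)$ is finitely generated (Corollary \ref{consequences}).

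One would like to free Theorem \ref{Lim}(a) from its hypotheses as well. For larger $\theta$ the natural assertion is that $X/X[p^\infty]$ is quasi-projective. This is false as soon as $\theta=2$.

\begin{thm2}[Theorem \ref{sharp}]
Let $p=3$ and let $\s$ be $(+,+)$ or $(-,-)$. There are an imaginary quadratic field $F$, a cyclic cubic extension $K/F$ and infinitely many curves $E/F$ satisfying (S1)--(S3) with the following properties. The module $X^{\s}(E/K_\infty)$ is torsion with $\theta=2$, and for no $\Si_0\supseteq\Phi_{K/F}$ is $X^{\s}_{\Si_0}(E/K_\infty)$ quasi-projective modulo its $3$-power torsion.
\end{thm2}

Both theorems rest on a cotorsion criterion valid for every odd $p$ (Theorem \ref{criterion}). We cannot show that the mod $p$ Selmer group over $K_\infty$ is finite, and in the examples above it is not. Instead we ask that $E$ have split multiplicative reduction at a few well-chosen primes which split much further up the cyclotomic tower than its other bad primes. We then twist by a character of $\Ga$ adapted to the layer at which these primes stop splitting. The local conditions at the chosen primes become small perturbations of the unramified ones. Global duality shows that the perturbation forces the twisted Selmer group to be finite. For $p=3$ the bad primes of $E_t$ are governed by a binary quartic form, and a sieve produces curves satisfying the criterion.

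Several ingredients have earlier sources. Cutting down Selmer groups by changing local conditions at auxiliary primes is the method of Bertolini--Darmon \cite{BD} and Mazur--Rubin \cite{MR}. The comparison of congruent curves goes back to Greenberg--Vatsal \cite{GV}. Matsuno \cite{Ma} and Kim \cite{Kim} used it, with prescribed bad primes, to obtain large $\la$-invariants. The treatment of divisors of a quartic form by lattices and complementary divisors follows Daniel \cite{Da}. The positive $\mu$-invariants in our examples come from a parity argument like that of \cite[Proposition 5.7]{G99}; see also \cite{Dr}.

We do not prove the cotorsion conjecture for every curve, nor for a set of density one in the family. The restriction to $p=3$ comes from the supply of curves. For $p=5$ the relevant form has degree $12$, which is beyond our sieve, and for $p\ge7$ each congruence class over $F$ is finite.

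Section \ref{sieve section} contains the sieve and Section \ref{local section} the local calculations. In Section \ref{Selmer section} we prove the criterion and the main theorem. Section \ref{application section} gives the applications, including the sharpness of $\theta\le1$.

\section{Prime divisors of a binary quartic form}\label{sieve section}

For a finite prime $v\nmid p$ of $F$, we write $g_v$ throughout the paper for the number of primes of $F_\infty$ above $v$. In this section $p=3$, and $F$ is a number field of degree $d$ with $F\cap\Q_\infty=\Q$, as is the case under (S2) and (S3). Then $g_v\ge3^k$ if and only if $Nv\equiv\pm1\pmod{3^{k+1}}$.

Let $\Op$ be the ring of integers of $F$, let $\xi$ be an algebraic integer of degree $4$ over $F$, and put $\wF=F(\xi)$. For $z=(x,y)\in F^2$ set
\[ \nu(z)=x-\xi y,\quad D(z)=N_{\wF/F}\,\nu(z),\quad \mN(z)=N_{\wF/\Q}\,\nu(z),\quad \fc(z)=x\Op+y\Op .\]
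Call $z$ \emph{primitive} if $\fc(z)=\Op$. Let $\|z\|$ be the largest absolute value of a conjugate of $x$ or $y$. For $t=[z]\in\PP^1(F)$, the number and the integral ideal of $\wF$
\[ \hgt(t)=\Big(N\fc(z)^{-1}\prod_{\varsigma:F\to\mathbb{C}}\max(|\varsigma x|,|\varsigma y|)\Big)^2,\qquad \fn(t)=\nu(z)\fc(z)^{-1}\]
depend only on $t$. There are $\asymp Y$ points with $\hgt(t)\le Y$ \cite{Sch}. By the unit theorem and the finiteness of the class number, each $t$ has a representative $z\in\Op^2$ with $N\fc(z)\ll1$ and $\|z\|^{2d}\ll\hgt(t)$. In particular $N\fn(t)\ll\hgt(t)^2$.

\subsection{Lattice points}

For a nonzero integral ideal $\fa$ of $\wF$ let $\mM(\fa)=\{z\in\Op^2:\nu(z)\in\fa\}$. Call $\fa$ \emph{admissible} if $\xi$ is congruent modulo $\fa$ to an element of $\Op$. Every divisor of an ideal $\fn(t)$ is admissible, as one sees by choosing $z$ with $\fc(z)$ prime to $\fn(t)$. Since $\Op[\xi]$ is an order, for admissible $\fa$ we have
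\[ [\Op^2:\mM(\fa)]=|\Op/(\fa\cap\Op)|\asymp N\fa .\]
As $\mM(\fa)$ is an $\Op$-module, its successive minima satisfy $\la_1\asymp\la_d$ and $\la_{d+1}\asymp\la_{2d}$. Minkowski's second theorem gives
\begin{equation}\label{minima} (\la_1\la_{2d})^d\asymp N\fa .\end{equation}

\begin{lemma}\label{count}
Let $\fb$ be an integral ideal of $\wF$. The number of $t$ with $\hgt(t)\le R$ and $\fb\mid\fn(t)$ is $\ll R/N\fb+1$. For $\eta>0$, the number of these which also satisfy $N\fn(t)\le\eta R^2$ is $\ll\eta^{1/4d}R/N\fb+1$.
\end{lemma}

\begin{proof}
The first assertion is the second with $\eta$ a large constant. We may assume that $\fb$ is admissible. Put $\rho=R^{1/2d}$. Each $t$ to be counted has a representative $z\in\mM(\fb)$ with $\|z\|\ll\rho$ and $|\mN(z)|\ll\eta\rho^{4d}$. Thus $|\varsigma\nu(z)|\ll\eta^{1/4d}\rho$ for some embedding $\varsigma$ of $\wF$. For fixed $\varsigma$, the bounds on $\|z\|$ and $|\varsigma\nu(z)|$ define a symmetric convex body of volume $\ll\eta^{1/4d}R$. Multiplication by the members of a $\Z$-basis of $\Op$ carries this body into a bounded dilate of itself.

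If the body contains two $F$-independent points of $\mM(\fb)$, then the dilate contains $2d$ points independent over $\Z$. In that case its number of lattice points is at most a constant times its volume divided by the covolume. Otherwise the body contributes at most one $t$.
\end{proof}

\begin{lemma}\label{skew}
Let $0<\delta\le1$. The number of admissible $\fa$ with $M/2<N\fa\le M$ and $\la_1(\mM(\fa))^{2d}\le\delta M$ is $\ll\delta M$.
\end{lemma}

\begin{proof}
We first claim that, for $R\ll M$, there are $O(R)$ pairs $(t,\fa)$ with $\hgt(t)\le R$, $\fa\mid\fn(t)$ and $M/2<N\fa\le M$. Write $\fn(t)=\fa\fb$. Then $N\fb\ll R^2/M$ and $N\fn(t)\le MN\fb$. By Lemma \ref{count} the number of pairs is
\[ \ll\sum_{N\fb\ll R^2/M}\Big(\Big(\frac{MN\fb}{R^2}\Big)^{1/4d}\frac{R}{N\fb}+1\Big)\ll R+\frac{R^2}{M}\ll R .\]

Now let $\fa$ be as in the lemma. Take $0\ne z\in\mM(\fa)$ with $\|z\|^{2d}\le\delta M$, and put $t=[z]$. Write $\fa=\fa_1\fa_2$, where $\fa_2$ is the greatest common divisor of $\fa$ and $\fc(z)$. Then $\fa_1\mid\fn(t)$. Since $\fa_2$ is admissible, we have $N\fa_2\ll N\fc(z)$, and so $\hgt(t)\ll\delta M/N\fa_2^2$. For fixed $\fa_2$, the claim with $M/N\fa_2$ in place of $M$ leaves $O(\delta M/N\fa_2^2)$ possibilities for $\fa_1$. It remains to sum over $\fa_2$.
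\end{proof}

\subsection{The sieve}

Outside a finite set of primes $v$, the roots of $D$ modulo $v$ correspond to the primes $\fp\mid v$ of $\wF$ with $N\fp=Nv$. For such $v$ and primitive $z$ with $v\mid D(z)$, exactly one prime above $v$ divides $\nu(z)$, namely the one corresponding to the root $[z]$.

Fix the following data:
\begin{itemize}
\item a nonempty open subset $\mathcal{U}$ of $\prod_{u\mid3}\PP^1(F_u)$;
\item a finite Galois extension $\mF/F$ and elements $\sigma_1,\dots,\sigma_m$ of its Galois group which are trivial on $\mF\cap F_\infty$;
\item a root $t_v$ of $D$ modulo $v$, for all but finitely many of the primes $v$ whose Frobenius is conjugate to some $\sigma_i$.
\end{itemize}
Implied constants may depend on these data, but not on the parameters $Y,n,k$ below.

\begin{defn}
A primitive vector $z$ is \emph{$(n,k)$-good} if $[z]\in\mathcal{U}$ and there are distinct primes $v_1,\dots,v_m$ such that
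\begin{itemize}
\item[(i)] $v_i$ has Frobenius conjugate to $\sigma_i$, and $g_{v_i}=3^n$;
\item[(ii)] $[z]\equiv t_{v_i}\pmod{v_i}$ and $\ord_{v_i}D(z)=1$;
\item[(iii)] every other prime $v\nmid3$ dividing $D(z)$ has $g_v<3^k$.
\end{itemize}
\end{defn}

\begin{proposition}\label{sieve}
There is a constant $C_0$ with the following property. Let $Y$ be large, put $L=\log\log Y$, and suppose that $C_0L\le3^k\le3^n\le L^6$. Then $\gg Y(L/3^n)^m$ points $t$ with $\hgt(t)\le Y$ are represented by an $(n,k)$-good vector $z$ for which $D(z)$ has at most $L^2$ prime divisors.
\end{proposition}

\begin{proof}
Choose $z_0\in\Op^2$ with $\fc(z_0)$ prime to $3$, and $m_0\ge1$, such that the coset $\mathcal{Z}=z_0+3^{m_0}(\Op\ot\Z_3)^2$ maps into $\mathcal{U}$. Take $m_0$ so large that the part of $\nu(z)$ above $3$ is a fixed ideal $\fa_0$ for $z\in\mathcal{Z}$. Let $\mathcal{B}$ be a small ball in $(F\ot\mathbb{R})^2$, contained in $\{\|z\|\le1\}$ and centred at a point whose first coordinate is invertible. Put $B=Y^{1/2d}$, and let $\mA$ be the set of primitive vectors in $\mathcal{Z}\cap B\mathcal{B}$. Proportional primitive vectors differ by a unit, and $\Op$ is discrete. So for $\mathcal{B}$ small enough the elements of $\mA$ give distinct points $t$, all with $\hgt(t)\le Y$.

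\medskip\noindent\emph{Step 1: the auxiliary primes.} Let $\mathcal{P}_i$ be the set of primes $v$ satisfying (i) with
\[ (\log Y)^{i/(2m+2)}<\log Nv\le(\log Y)^{(i+1)/(2m+2)} .\]
For large $n$, condition (i) is a Frobenius condition of density $\asymp3^{-n}$ in $\mF F_{n+1}/F$, where $F_{n+1}$ is the layer of $F_\infty/F$ of degree $3^{n+1}$. The degree and the logarithm of the discriminant of $\mF F_{n+1}$ are $O(L^7)$. This field is cyclic of odd degree over $\mF$, so the nontrivial characters come in conjugate pairs. Hence a simple real zero of its zeta function is a zero of $\zeta_{\mF}$, and stays away from $1$. The unconditional effective Chebotarev theorem \cite[Theorem 1.3]{LO} therefore gives the expected asymptotic throughout our range, and
\[ \sum_{v\in\mathcal{P}_i}Nv^{-1}\asymp L/3^n .\]

For $Q=(v_1,\dots,v_m)\in\prod\mathcal{P}_i$, let $\fq$ be the product of the primes of $\wF$ corresponding to the roots $t_{v_i}$, and put $\mA_Q=\mA\cap\mM(\fq)$. We have $N\fq\le\exp(m(\log Y)^{1/2})=Y^{o(1)}$. M\"obius inversion over the ideal $\fc(z)$ gives
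\begin{equation}\label{main term} |\mA_Q|\gg Y/N\fq .\end{equation}
Call a prime $v\nmid3$ outside $Q$ \emph{forbidden} if $g_v\ge3^k$. For large $Y$, no prime in a given finite set is forbidden.

\medskip\noindent\emph{Step 2: small primes.} By Lemma \ref{count}, only $o(Y/N\fq)$ vectors in $\mA_Q$ have $v_i^2\mid D(z)$ for some $i$. The number for which $D(z)$ has a forbidden divisor with $Nv\le Y/N\fq$ is
\[ \ll\frac{Y}{N\fq}\sum_{\substack{Nv\le Y\\ Nv\equiv\pm1\ (3^k)}}\frac1{Nv}\ll\frac{Y}{N\fq}\Big(\frac{L}{3^k}+3^{-k/2}\Big).\]
Here we use the Brun--Titchmarsh inequality for primes of degree one and the trivial estimate for the others. Let $\mA'_Q$ be the set which remains. The sets $\mA'_Q$ are disjoint, because $n\ge k$.

\medskip\noindent\emph{Step 3: an exceptional set.} For an admissible $\fa$ write $H=Y/N\fa$, and call $\fa$ \emph{skew} if $\la_1(\mM(\fa))^{2d}\le H^{-1/2}N\fa$. Fix $C_1$ such that $|\mN(z)|\le C_1Y^2$ on $\mA$. Let $\mathcal{E}$ consist of the $z\in\mA$ with one of these properties:
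\begin{itemize}
\item $D(z)$ has a prime divisor with $Y\exp(-m(\log Y)^{1/2})<Nv\le Y(\log Y)^{1/2}$;
\item $\nu(z)$ has a skew divisor $\fa$ with $N\fa\le C_1Y(\log Y)^{-1/2}$;
\item $D(z)$ has more than $L^2$ prime divisors.
\end{itemize}
By Lemma \ref{count} and the prime ideal theorem, the first property holds for $O(Y(\log Y)^{-1/2})$ vectors. By Lemmas \ref{count} and \ref{skew}, each dyadic range of $H$ contributes $O(YH^{-1/2})$ vectors to the second. For the third, pair each divisor of $\nu(z)$ with its complement. Lemma \ref{count} then shows that the ideals $(\nu(z))$, $z\in\mA$, have $O(Y\log Y)$ divisors in total. So the third property holds for $O(2^{-L^2}Y\log Y)$ vectors. Altogether
\[ |\mathcal{E}|\ll Y(\log Y)^{-1/4} .\]

\medskip\noindent\emph{Step 4: large primes.} Suppose that $z\in\mA'_Q\setminus\mathcal{E}$ and that a forbidden prime $v$ divides $D(z)$. Then $Nv>Y(\log Y)^{1/2}$, and $(\nu(z))=\fa_0\fa\fp$ with $N\fp=Nv$. The ideal $\fa$ is admissible, prime to $3$, divisible by $\fq$ and not skew, and $H=Y/N\fa\gg(\log Y)^{1/2}$. We fix $\fa$ and count the possible $z\in\mM(\fa)\cap B\mathcal{B}$. They satisfy
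\begin{itemize}
\item[(A)] $z\in\mathcal{Z}$ and $\mN(z)/N\fa_0\equiv\pm N\fa\pmod{3^k}$;
\item[(B)] $\ell\nmid\mN(z)$ for every rational prime $\ell\le H^{1/16d}$ not dividing $3N\fa$.
\end{itemize}

The set $\mathcal{Z}$ is stable under multiplication by $1+3^{m_0}\Z_3$, and $\mN$ is homogeneous of degree $4d$. So the distribution of $\mN(z)/N\fa_0$ in $\Z_3^\times$ is invariant under a fixed open subgroup. Thus (A) is a condition of density $O(3^{-k})$ modulo $3^{k+O(1)}$.

Let $\omega(\ell)$ be the proportion of $z\in(\Op/\ell)^2$ with $\ell\mid\mN(z)$. Then $\omega(\ell)<1$, and $\omega(\ell)=\varrho(\ell)/\ell+O(\ell^{-2})$, where $\varrho(\ell)\le4d$ counts the primes of $\wF$ of norm $\ell$.

Since $\fa$ is not skew, \eqref{minima} gives $\la_{2d}\ll BH^{-1/4d}$. Hence, for $q\le H^{1/4d}$, the $\asymp H$ points of $\mM(\fa)\cap B\mathcal{B}$ are equidistributed among the cosets of $q\mM(\fa)$ with relative error $O(qH^{-1/4d})$. We apply the upper bound sieve \cite[Fundamental Lemma 6.3]{IK}, with level $H^{1/16d}$, to the points satisfying (A). The remainder at a modulus $q$ is $O(qH^{1-1/4d})$. So the number of points satisfying (A) and (B) is
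\[ \ll\frac{H}{3^k}\prod_{\substack{\ell\le H^{1/16d}\\ \ell\nmid3N\fa}}(1-\omega(\ell))+H^{1-1/8d}\ll\frac{H\,\phi(\fa)}{3^k\log H},\qquad \phi(\fa)=\prod_{\ell\mid N\fa}\Big(1+\frac1\ell\Big)^{4d}.\]
The remainder is absorbed because $3^k\le L^6=H^{o(1)}$.

Write $\fa=\fq\fa'$. We have $\phi(\fa)\ll\phi(\fa')$ and $\sum_{N\fa'\le x}\phi(\fa')\ll x$. The range $2^j\le H<2^{j+1}$ therefore contributes $O(Y/(3^kjN\fq))$. Summing over $j\ll\log Y$, we lose $O(LY/(3^kN\fq))$ vectors in this step.

\medskip
For $C_0$ large, Steps 2 and 4 remove at most half of \eqref{main term}. Summing over $Q$ leaves $\gg Y(L/3^n)^m\ge YL^{-5m}$ vectors, and $\mathcal{E}$ is negligible in comparison.
\end{proof}

\section{Elliptic curves over local fields}\label{local section}

From now on $p$ is any odd prime, unless we say otherwise. Fix a generator $\gamma$ of $\Ga$ and put $T=\gamma-1$. Let $\F$ be a finite field of characteristic $p$ which is a splitting field for $G$, and set
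\[ \Om=\F[[\Ga]]=\F[[T]],\qquad\Om_a=\Om/T^a,\qquad\Om_\infty=\varinjlim\Om_a .\]
The transition maps are multiplication by $T$. Galois groups act on these modules through the tautological character $\Ga\subset\Om^\times$.

\subsection{Plus/minus norm groups modulo $p$}

Let $E/\Qp$ have good reduction with $a_p=0$. Inertia acts on $E[p]$ through a non-split Cartan subgroup, and the Galois group of $\Qp$ acts through its full normaliser \cite[Proposition 12]{Se}. Let $\mK/\Qp$ be finite and unramified with group $H$, and let $\mK_n$ be the layers of its cyclotomic $\Zp$-extension. Then $E(\mK_\infty)[p]=0$.

The group $\wE^+(\mK_n)$ consists of the points of the formal group whose trace to $\mK_{j+1}$ is defined over $\mK_j$ for all even $j$ with $0\le j<n$. Taking odd $j$ gives $\wE^-(\mK_n)$. The unions $\wE^\pm(\mK_\infty)$ are saturated in $\wE(\mK_\infty)$. Therefore
\[ \mL^\pm=\wE^\pm(\mK_\infty)/p\subset H^1(\mK_\infty,E[p])\]
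is the inverse image of $\wE^\pm(\mK_\infty)\ot\Qp/\Zp\subset H^1(\mK_\infty,\Ep)$.

\begin{lemma}\label{signed local}
(a) If $E'$ is a second such curve, any Galois isomorphism $E[p]\cong E'[p]$ over $\Qp$ preserves $\mL^\pm$.

(b) For a finite $\F[H]$-module $\tau$, the $\Om$-corank of $(\mL^\pm\ot\tau)^H$ is $\dim\tau$.
\end{lemma}

\begin{proof}
(a) By Honda theory the two formal groups are isomorphic over $\Zp$ (see \cite[Section 8]{Kob}). Since $E[p]$ is absolutely irreducible, the given isomorphism is a scalar multiple of the one they induce.

(b) Let $P$ be the Pontryagin dual of $\wE^\pm(\mK_\infty)\ot\Qp/\Zp$. It has no $p$-torsion. It is cohomologically trivial for $H$ by \cite[Proposition 3.8]{Lim}, and it has $\La$-rank $|H|$ by \cite[Theorem 1.8]{KO}. The first two properties show that $P_{(p)}$ is projective over $\La_{(p)}[H]$.

Let $\chi$ be a character of $H$ and $\eta$ a character of $\Ga$ of order $p^j$. By the logarithm and the normal basis theorem, $\chi\eta$ occurs in $\wE(\mK_j)\ot\overline{\Q}_p$. It occurs in the plus part if $j$ is even and in the minus part if $j$ is odd. As this gives infinitely many $\eta$ for either sign, every character of $H$ occurs in $P\ot_\La\mathrm{Frac}(\La)$. Each occurs exactly once, by the rank. Hence $P_{(p)}$ is free of rank one over the commutative semilocal ring $\La_{(p)}[H]$. The dual of $(\mL^\pm\ot\tau)^H$ is $(P/pP\ot\tau^*)_H$, and (b) follows.
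\end{proof}

\subsection{A twisted Tate curve}\label{twist}

Given positive integers $n$ and $f$, put
\[ e=p^n+f,\qquad O=W(\F)[\varpi]\ \text{ with }\varpi^e=p,\]
and define $\psi:\Ga\to O^\times$ by $\psi(\gamma)=1+\varpi$. Then $O(\psi)/p=\Om_e$ as Galois modules. For $a\le e$, multiplication by $\varpi^{e-a}$ identifies $E[p]\ot\Om_a$ with the $\varpi^a$-torsion of $\Ep\ot O(\psi)$.

Let $v\nmid p$ be a prime of $F$ at which $V=E[p]$ is unramified with Frobenius eigenvalues $1$ and $-1$. Then $Nv\equiv-1\pmod p$, and the two eigenspaces are isomorphic to $\Z/p$ and $\mu_p$. Each has a one-dimensional $H^1$. Let $\mathsf{u}_v$ and $\mathsf{r}_v$ be respective generators. They form a basis of $H^1(F_v,V)$, and $\mathsf{u}_v$ spans the unramified line.

\begin{lemma}\label{Tate}
Suppose in addition that $g_v=p^n$, and that $E$ has split multiplicative reduction at $v$ with $\ord_vj(E)$ exactly divisible by $p$.
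\begin{itemize}
\item[(a)] Both modules $H^0(F_v,\Ep\ot O(\psi^{\pm1}))$ have length $p^n$ over $O$.
\item[(b)] For $a\le p^{n-1}$, the kernel of
\[ H^1(F_v,V)\ot\Om_a=H^1(F_v,V\ot\Om_a)\lra H^1(F_v,\Ep\ot O(\psi))\]
is generated by $\mathsf{u}_v+cT^f\mathsf{r}_v$ for some $c\in\F_p^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
The binomial theorem gives
\begin{equation}\label{binomial}
\frac{\psi(\gamma^{bp^n})-1}{\varpi^{p^n}}\equiv b\pmod{\varpi^{p^{n-1}}}\qquad(b\in\Zp).
\end{equation}
Let $q$ be the Tate parameter. The units of the unramified $\Zp$-extension of $F_v$ are uniquely $p$-divisible. So the $p$-primary torsion of $E$ over that field has order $p$, and it is generated by the $F_v$-rational point $P=q^{1/p}$. By \eqref{binomial}, the invariants in (a) are $P\ot\varpi^fO/pO$. This proves (a).

The kernel in (b) is generated by the image of $P\ot\varpi^f$ under the connecting map for multiplication by $\varpi^a$. Let $P'=q^{1/p^2}$ with $pP'=P$. Then $P'\ot\varpi^{e+f-a}$ is a lift of $P\ot\varpi^f$, and its coboundary is
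\[ g\longmapsto\Big((gP'-P')\ot\psi(g)\varpi^f+P\ot\frac{\psi(g)-1}{\varpi^{p^n}}\Big)\varpi^{e-a} .\]
Here $\psi(g)\equiv1\pmod{\varpi^a}$. The cocycle $gP'-P'$ takes values in $\mu_p$ and is the Kummer class of $q^{1/p}$, whose valuation is prime to $p$. So it is a nonzero multiple of $\mathsf{r}_v$. By \eqref{binomial}, the second term is an $\F_p^\times$-multiple of $\mathsf{u}_v$.
\end{proof}

\section{Signed Selmer groups of congruent curves}\label{Selmer section}

The group $\Sel^{\s}_{\Si_0}(E/K_\infty)$ consists of the classes in $H^1(K_\infty,\Ep)$ whose restriction at a prime $w$
\begin{itemize}
\item lies in $\wE^{s_u}(K_{\infty,w})\ot\Qp/\Zp$, if $w$ is above a supersingular prime $u\mid p$;
\item lies in $E(K_{\infty,w})\ot\Qp/\Zp$, if $w$ is above an ordinary prime $u\mid p$;
\item vanishes, if $w$ is above neither $p$ nor $\Si_0$.
\end{itemize}
At a prime $w\nmid p$ of good reduction, the last condition just says that the class is unramified.

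Fix a curve $E_0$ satisfying (S1)--(S3) whose representation on $V=E_0[p]$ is surjective. Fix also a finite set $\Si$ of places containing those above $p$ and $\infty$, the bad primes of $E_0$ and the primes ramified in $K$. Put $G_\Si=\Gal(F_\Si/F)$, where $F_\Si$ is the maximal extension unramified outside $\Si$.By (S3), the image of $\Gal(F_\Si/K_\infty)$ in $\GL(V)$ is a normal subgroup containing a non-split Cartan subgroup. It is therefore the whole group, and
\begin{equation}\label{product}
\Gal(K_\infty(V)/F)=\Delta\times\Ga,\qquad\Delta=\GL(V)\times G .
\end{equation}
We call $E/F$ \emph{congruent} to $E_0$ if it satisfies (S1)--(S3), has the same supersingular primes above $p$, and comes with a Galois isomorphism $E[p]\cong V$.

\subsection{Residual Selmer groups}

A \emph{local datum} consists of a choice of signs $\s$ and, for each ordinary $u\mid p$, a line $V_u\subset V$ stable under a decomposition group. There are only finitely many local data. For each $u\mid p$ let $w$ be the prime of $K_\infty$ determined by the decomposition group. A datum defines a subspace $\mL_u\subset H^1(K_{\infty,w},V)$ as follows. If $u$ is supersingular, it is $\mL^{s_u}$. If $u$ is ordinary, it is the kernel of the map to $H^1(I_w,V/V_u)$, where $I_w$ is the inertia group of $K_{\infty,w}$.

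A congruent curve $E$ together with signs $\s$ determines a datum, in which $V_u$ is the kernel of reduction. The inverse image in $H^1(K_{\infty,w},V)$ of the local condition for $E$ is then contained in $\mL_u$. At ordinary primes this holds because Kummer classes become unramified on reduction. At supersingular primes equality holds, by Lemma \ref{signed local}(a).

For a finite $\F[G]$-module $M$ and $1\le a\le\infty$, put $V(M)_a=V\ot M\ot\Om_a$. For a finite set $\Si'\supseteq\Si$, let
\[ S_{\Si'}(M)\subset H^1(G_{\Si'},V(M)_\infty)\]
consist of the classes whose restriction to $K_{\infty,w}$ lies in $\mL_u\ot M\ot\Om_\infty$ for every $u\mid p$. By Shapiro's lemma this is a Selmer group for $V\ot M$ over $F_\infty$. It is cofinitely generated over $\Om$, and we denote its corank by $r(M)$. The corank does not depend on $\Si'$, since $H^1(F_v,V(M)_\infty)$ is finite for $v\nmid p$.

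The module $V$ has no invariants over $K_\infty$. It follows that $M\mapsto S_{\Si'}(M)$ is left exact and that
\[ H^1(G_{\Si'},V(M)_a)=H^1(G_{\Si'},V(M)_\infty)[T^a] .\]
It also follows that $\HH(M)=H^1(G_\Si,V\ot M\ot\Om)$ is free of finite rank over $\Om$. Its submodule
\[ U(M)=\varprojlim_aS_\Si(M)[T^a]\]
has rank $r(M)$, and $U(M)/T^a$ is the $T^a$-torsion of the maximal $T$-divisible submodule of $S_\Si(M)$.

Let $\iota$ be the $\F$-linear involution of $\Om$ which inverts $\Ga$. Let $(\ ,\ )$ be the $\Om$-bilinear extension of the pairing $M\times M^*\to\F$. The Weil pairing and $(\alpha,\alpha')\mapsto(\alpha,\iota\alpha')$ give local Tate pairings
\[ \langle\ ,\ \rangle_v:H^1(F_v,V(M)_a)\times H^1(F_v,V\ot M^*\ot\Om)\lra\Om_a .\]
These are compatible as $a$ varies and perfect for $a=\infty$. Let $U'(M)\subset\HH(M^*)$ consist of the classes orthogonal, at every $v\in\Si$, to the local condition defining $S_\Si(M)$. At $v\nmid p$ that condition is the whole group. For a finite set $Q$ of primes outside $\Si$, global reciprocity gives
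\begin{equation}\label{reciprocity}
\sum_{v\in Q}\langle x,z'\rangle_v=0\qquad\big(x\in S_{\Si\cup Q}(M),\ z'\in U'(M)\big).
\end{equation}

\begin{lemma}\label{ranks}
The module $U'(M)$ has rank $r(M)$.
\end{lemma}

\begin{proof}
Let $J_v$ be the quotient of $H^1(F_v,V(M)_\infty)$ by the local condition. We claim that $J_u$ has corank $[F_u:\Qp]\dim M$ for $u\mid p$. For supersingular $u$ this follows from Lemma \ref{signed local}(b) and the local Euler characteristic formula. For ordinary $u$, the group $J_u$ agrees up to finite groups with $H^1(F_u,V/V_u\ot M\ot\Om_\infty)$, and the same formula applies.

The local $H^2$ vanish, so Poitou--Tate duality gives an exact sequence
\[ 0\to S_\Si(M)\to H^1(G_\Si,V(M)_\infty)\to\bigoplus_{u\mid p}J_u\to U'(M)^\vee\to H^2(G_\Si,V(M)_\infty)\to0 .\]
Every complex conjugation has eigenvalues $1$ and $-1$ on $V$. By the global Euler characteristic formula, the corank of the $H^1$ exceeds that of the $H^2$ by $[F:\Q]\dim M$. This is the corank of the middle term.
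\end{proof}

\subsection{A choice of Frobenius elements}\label{Frobenius}

Let $\mG=\Gal(F_\Si/K_\infty(V))$. Fix $\sigma_0\in\Gal(F_\Si/K_\infty)$ such that $V/(\sigma_0-1)V$ has dimension one, and fix a linear form $\pi_0$ on $V$ with kernel $(\sigma_0-1)V$. For $\sigma\in\sigma_0\mG$, evaluating a cocycle at $\sigma$ and applying $\pi_0$ defines $\Om$-linear maps
\[ \ell_\sigma:\HH(M)\to M\ot\Om,\qquad\ell_\sigma:H^1(G_\Si,V(M)_a)\to M\ot\Om_a .\]
In what follows $\tau$ runs over the simple $\F[G]$-modules.

\begin{proposition}\label{generic}
Let $\mathfrak{L}$ be a set of local data, and let $m\ge1$ satisfy $m\ge r(\tau)$ for all $\tau$ and all data in $\mathfrak{L}$. There are $\sigma_1,\dots,\sigma_m\in\sigma_0\mG$ and $b\ge0$ such that the following hold for every datum in $\mathfrak{L}$, every $\tau$ and every $c\in(\F_p^\times)^m$. Put
\[ \beta_c(z,z')=\sum_{i=1}^mc_i\big(\ell_{\sigma_i}(z),\iota\ell_{\sigma_i}(z')\big).\]
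\begin{itemize}
\item[(a)] The determinant of $\beta_c$ on $U(\tau)\times U'(\tau)$ divides $T^b$.
\item[(b)] If $x\in S_\Si(\tau)[T^a]$ and $\beta_c(x,z')=0$ in $\Om_a$ for all $z'\in U'(\tau)$, then $T^{2b}x=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Evaluation of cocycles is a continuous homomorphism
\[ \mG\lra\mathcal{V}=\bigoplus_\tau\Hom_\Om(\HH(\tau),V\ot\tau\ot\Om).\]
By \eqref{product}, its image is an $\F_p[[T]][\Delta]$-submodule. We claim that the image spans $\mathcal{V}$ over $\Om$. By Nakayama's lemma we may check this modulo $T$. The $\F[\Delta]$-modules $V\ot\tau$ are absolutely simple and pairwise non-isomorphic. So if the span were proper, then for some $\tau$ a nonzero class in $\HH(\tau)/T\subset H^1(G_\Si,V\ot\tau)$ would vanish on $\mG$. But $H^1(\Delta\times\Ga,V\ot\tau)=0$, because the central element $-1\in\GL(V)$ acts by $-1$. This proves the claim.

Choose bases of the $\tau$ and the $\HH(\tau)$, so that $\bigoplus_\tau\Hom_\Om(\HH(\tau),\tau\ot\Om)=\Om^N$. By the claim, the vectors $\ell_\sigma$ with $\sigma\in\sigma_0\mG$ include the whole of
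\[ \ell_{\sigma_0}+\sum_{j=1}^N\F_p[[T]]\,y_j\]
for some basis $y_1,\dots,y_N$ of $\Om^N$. Put $\vartheta=\gamma-\gamma^{-1}$, so that $\iota\vartheta=-\vartheta$. The $2N$ vectors $(y_j,\iota y_j)$ and $(\vartheta y_j,-\vartheta\iota y_j)$ are linearly independent, and the ring $\F_p[[\vartheta^2]]$ is infinite and fixed by $\iota$. It follows that the pairs $(\ell_\sigma,\iota\ell_\sigma)$ are Zariski dense in affine $2N$-space over $\mathrm{Frac}(\Om)$.

By Lemma \ref{ranks}, the determinant in (a) makes sense. It is a polynomial in the coordinates of the $\ell_{\sigma_i}$ and the $\iota\ell_{\sigma_i}$. Regard these two sets of coordinates as independent variables, and choose $\alpha\in\tau$ and $\alpha'\in\tau^*$ with $(\alpha,\alpha')=1$. Over $\mathrm{Frac}(\Om)$ we can specialise the variables so that the $i$th maps send the $j$th basis vectors of $U(\tau)$ and $U'(\tau)$ to $\delta_{ij}\alpha$ and $\delta_{ij}\alpha'$. As $m\ge r(\tau)$, the determinant becomes $c_1\cdots c_{r(\tau)}\ne0$. So the polynomial is nonzero. There are only finitely many such polynomials, and by density we can choose the $\sigma_i$ so that none of them vanishes. This gives (a) for large $b$.

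Enlarge $b$ so that each $T^bS_\Si(\tau)$ is $T$-divisible. If $x$ is as in (b), then $T^bx$ is the image of some $z\in U(\tau)$, and $\beta_c(z,\cdot)\equiv0\pmod{T^a}$. By (a) we get $T^bz\in T^aU(\tau)$, that is, $T^{2b}x=0$.
\end{proof}

For finite $a$, fix a finite Galois extension $\mF_a/F$ with $K(V)\subset\mF_a\subset F_\Si$ such that $\Gal(F_\Si/\mF_a)$ acts trivially on $\Om_a$ and kills every class in the finite groups $H^1(G_\Si,V(\tau)_a)$. Suppose that $v\notin\Si$ has Frobenius $\sigma_i$ in $\mF_a$, for a suitable choice of decomposition group. Then
\[ H^1(F_v,V(M)_a)=H^1(F_v,V)\ot M\ot\Om_a .\]
Normalise the unramified class $\mathsf{u}_v$ by $\pi_0(\mathsf{u}_v(\mathrm{Frob}_v))=1$. A class $x\in H^1(G_\Si,V(\tau)_a)$ then restricts to $\mathsf{u}_v\ot\ell_{\sigma_i}(x)$.

For the rest of this section we take $\sigma_0$ with eigenvalues $1$ and $-1$ on $V$, as \eqref{product} allows. We scale $\mathsf{r}_v$ so that $\langle\mathsf{r}_v,\mathsf{u}_v\rangle_v=1$. With $b$ as in Proposition \ref{generic}, set
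\[ f=2b+1,\qquad a=2f|G|,\qquad\mF=\mF_a .\]

\begin{proposition}\label{perturbed}
Let $Q=\{v_1,\dots,v_m\}$ be a set of $m$ primes outside $\Si$, where $v_i$ has Frobenius $\sigma_i$ in $\mF$. Fix a datum in $\mathfrak{L}$ and $c\in(\F_p^\times)^m$. Let $R(M)$ consist of the $x\in S_{\Si\cup Q}(M)[T^a]$ whose restriction at each $v_i$ lies in $(\mathsf{u}_{v_i}+c_iT^f\mathsf{r}_{v_i})\ot M\ot\Om_a$. Then $T^{a-1}R(\F[G])=0$.
\end{proposition}

\begin{proof}
The functor $R$ is left exact, and $\F[G]$ has length at most $|G|$. So it is enough to show that $T^{2f-1}R(\tau)=0$. For this it suffices to show that every $x\in R(\tau)$ killed by $T^{2f}$ is killed by $T^{2f-1}$.

Write the restriction of such an $x$ at $v_i$ as $\mathsf{u}_{v_i}\ot\alpha_i+\mathsf{r}_{v_i}\ot c_iT^f\alpha_i$. Since $T^{2f}\alpha_i=0$, the class $T^fx$ is unramified at $Q$. Thus $T^fx\in S_\Si(\tau)[T^a]$ and $\ell_{\sigma_i}(T^fx)=T^f\alpha_i$. Unramified classes pair trivially with each other, so \eqref{reciprocity} gives
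\[ 0=\sum_i\langle x,z'\rangle_{v_i}=\sum_ic_i\big(T^f\alpha_i,\iota\ell_{\sigma_i}(z')\big)=\beta_c(T^fx,z')\]
for all $z'\in U'(\tau)$. By Proposition \ref{generic}(b) we have $T^{2b+f}x=0$, and $2b+f=2f-1$.
\end{proof}

\subsection{A cotorsion criterion}

\begin{theorem}\label{criterion}
Let $p$ be odd, and let $\mathfrak{L}$, $m$, $\sigma_i$ and $\mF$ be as above. There is an integer $C\ge1$ with the following property. Let $E$ be congruent to $E_0$, and suppose that the datum of $(E,\s)$ lies in $\mathfrak{L}$. Assume that for some $n\ge C$ there are distinct primes $v_1,\dots,v_m\notin\Si$ such that
\begin{itemize}
\item[(i)] $v_i$ has Frobenius conjugate to $\sigma_i$ in $\mF$, and $g_{v_i}=p^n$;
\item[(ii)] $E$ has split multiplicative reduction at $v_i$, and $p$ exactly divides $\ord_{v_i}j(E)$;
\item[(iii)] $g_v\le p^{n-C}$ for every $v$ in the set $\mathcal{P}$ of the remaining bad primes of $E$ outside $\Si$.
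\end{itemize}
Then $X^{\s}(E/K_\infty)$ is $\La$-torsion. More precisely, let $\Si'$ be the union of $\Si$ and the bad primes of $E$, and let $\Si_0$ be the set of finite primes in $\Si'$ not dividing $p$. Then $X=X^{\s}_{\Si_0}(E/K_\infty)$ is torsion, and
\begin{equation}\label{inequality}
\mu(X)p^n+\min\{\la(X),p^n\}\le m|G|p^n+C\Big(1+\sum_{v\in\mathcal{P}}g_v\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $Q=\{v_1,\dots,v_m\}$. Take $C$ so large that the hypotheses imply $a\le p^{n-1}$ and $|\Delta|g_v\le p^{n-1}$ for all $v\in\Si_0\setminus Q$. With $e$, $O$ and $\psi$ as in Subsection \ref{twist}, let
\[ A=\Ep\ot O[G](\psi),\qquad A^*=\Ep\ot O[G](\psi^{-1}).\]
Then $A[\varpi^j]=V(\F[G])_j$ for $j\le e$, and $A$ has no invariants over $K_\infty$. By inflation--restriction,
\[ \mS_0=\big(\Sel^{\s}_{\Si_0}(E/K_\infty)\ot O[G](\psi)\big)^{G\times\Ga}\]
is a submodule of $H^1(G_{\Si'},A)$. Its dual is $X\ot_{\La,\psi}O$. Let $\mS$ be the kernel of $\mS_0\to\bigoplus_{v\in\Si_0}H^1(F_v,A)$.

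We first bound the local terms. Let $v\in\Si_0\setminus Q$. The $|\Delta|$th power of a Frobenius lift acts trivially on $V\ot\F[G]$ and on $\mu_p$. It acts on $\Om$ as multiplication by $1+(\text{unit})\cdot T^j$, with $j\le|\Delta|g_v$. So the modules
\[ H^0(F_v,A[p]),\quad H^0(F_v,A^*[p]),\quad\text{and, for }v\in\mathcal{P},\quad H^1(I_v,A[p])^{\mathrm{Frob}_v}=A[p](-1)^{\mathrm{Frob}_v}\]
are killed by $\varpi^j$ and have length at most $2|G||\Delta|g_v$. As $j<e$, the first two are the whole of $H^0(F_v,A)$ and $H^0(F_v,A^*)$. A prime $v\in Q$ splits completely in $K$, so by Lemma \ref{Tate}(a) these two groups have length $|G|p^n$ there. In all cases they are finite. Local duality and the Euler characteristic formula then show that $H^1(F_v,A)$ is dual to $H^0(F_v,A^*)$. Hence
\begin{equation}\label{local length}
\mathrm{length}(\mS_0/\mS)\le m|G|p^n+2|G||\Delta|\sum_{v\in\Si_0\setminus Q}g_v .
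\end{equation}

Next we bound $\mS$. View $\mS[p]$ inside $H^1(G_{\Si'},A[p])$, and let $\mS'$ be the submodule of classes unramified at $\mathcal{P}$. A class in $\mS'[\varpi^a]$ belongs to $H^1(G_{\Si\cup Q},V(\F[G])_a)$ and satisfies the conditions $\mL_u$ above $p$. It dies in each $H^1(F_{v_i},A)$. By Lemma \ref{Tate}(b), we therefore have $\mS'[\varpi^a]\subset R(\F[G])$ for a suitable $c$. Proposition \ref{perturbed} shows that $\mS'[\varpi^a]$ is killed by $\varpi^{a-1}$, and hence so is $\mS'$. Thus
\[ \mathrm{length}(\mS')\le a\dim H^1(G_{\Si\cup Q},V\ot\F[G])\le a\big(\dim H^1(G_\Si,V\ot\F[G])+m|G|\big),\]
a bound independent of $E$ and $n$.

The quotient $\mS[p]/\mS'$ embeds in $\bigoplus_{v\in\mathcal{P}}H^1(I_v,A[p])^{\mathrm{Frob}_v}$. It is killed by $\varpi^{p^{n-1}}$ and has length at most $2|G||\Delta|\sum_{\mathcal{P}}g_v$. So $\mS[p]$ is killed by $\varpi^{2p^{n-1}}$. Since $2p^{n-1}<e$, we conclude that $\mS=\mS[p]$.

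Together with \eqref{local length}, this shows that the length of $X\ot_{\La,\psi}O$ is at most the right side of \eqref{inequality}, for $C$ large. In particular $X$ is torsion, and so is its quotient $X^{\s}(E/K_\infty)$. The length is at least the valuation of the characteristic power series of $X$ at $T=\varpi$. That valuation is at least $\mu(X)e+\min\{\la(X),e\}$, which proves \eqref{inequality}.
\end{proof}

\subsection{Projectivity results}\label{family}

Now let $p=3$. Let $V$ be any two-dimensional $\F_3$-representation over $F$ with a given isomorphism $\bigwedge^2V\cong\mu_3$. Elliptic curves with a symplectic isomorphism $E[3]\cong V$ are classified by a twist of the modular curve of level $3$. Its compactification has genus $0$, and the Hodge bundle has degree $1$, so it is $\PP^1$ over $F$. There are four cusps, each of width $3$, and the Galois group permutes them as it does the lines of $V$.

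Suppose that $V$ is surjective. In suitable coordinates the cusps are then the zeros of a quartic form $D$ as in Section \ref{sieve section}. The curve $E_t$, for $t=[z]$, has a Weierstrass equation whose invariants $c_4(z)$ and $c_6(z)$ are forms of degrees $4$ and $6$, coprime to $D$. Its discriminant is a constant multiple of $D(z)^3$. Explicit formulae for $V=E_0[3]$ are given in \cite{RS} and \cite[Theorem 13.2]{Fi}.

\begin{lemma}\label{reduction}
The following hold for all but finitely many primes $v$ and all primitive $z$, with $t=[z]$.
\begin{itemize}
\item[(a)] If $v\nmid D(z)$, then $E_t$ has good reduction at $v$. Otherwise the reduction is multiplicative and $\ord_vj(E_t)=-3\ord_vD(z)$.
\item[(b)] If Frobenius at $v$ has eigenvalues $1$ and $-1$ on $V$, then there is a root $t_v$ of $D$ modulo $v$ such that the reduction is split whenever $t\equiv t_v\pmod v$.
\end{itemize}
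\end{lemma}

\begin{proof}
Part (a) is read off from the equation. For (b), consider the Tate curve over $F_v$ whose parameter is the cube of a uniformiser. Its $3$-torsion is $\Z/3\oplus\mu_3\cong V$, and we can make the isomorphism symplectic by rescaling one summand. So this curve is a point of $\PP^1(F_v)$, and it reduces to a root $t_v$. Multiplicative reduction is split exactly when $-c_6(z)$ is a square modulo $v$, and this depends only on $t$ modulo $v$.
\end{proof}

\begin{theorem}\label{main}
Let $p=3$. Suppose that $E_0$ satisfies (S1)--(S3) and has surjective mod $3$ representation. For large $Y$ there are $\gg Y$ points $t\in\PP^1(F)$ with $\hgt(t)\le Y$ such that $E_t$ has the same reduction as $E_0$ at each prime above $3$, and such that the following hold for every $\s$.
\begin{itemize}
\item[(a)] $X^{\s}(E_t/K_\infty)$ is $\La$-torsion.
\item[(b)] If each ordinary prime above $3$ is non-anomalous for $E_0/K$ or at most tamely ramified in $K/F$, then $X^{\s}_{\Si_0}(E_t/K_\infty)$ has a free resolution of length one over $\La[G]$ for every $\Si_0\supseteq\Phi_{K/F}$.
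\end{itemize}
\end{theorem}

\begin{proof}
Take $\Si$ to contain the primes excluded in Lemma \ref{reduction}. Let $\mathfrak{L}$ be the set of all local data, and let $m$, $\sigma_i$, $\mF$ and $C$ be as in Theorem \ref{criterion}. The $\sigma_i$ are trivial on $F_\infty$. Let $\mathcal{U}$ be a $3$-adic neighbourhood of the point corresponding to $E_0$, so small that its curves have the same reductions as $E_0$ above $3$. Take the roots $t_v$ from Lemma \ref{reduction}(b).

Apply Proposition \ref{sieve}, with $k$ minimal subject to $3^k\ge C_0L$ and with $n=k+C$. Then $3^n\asymp L$, so we obtain $\gg Y$ points $t$. By Lemma \ref{reduction}, each $E_t$ satisfies (i)--(iii) of Theorem \ref{criterion} once $Y$ is large. This proves (a). Whether a prime is anomalous depends only on the reduction, so (b) follows from Theorem \ref{Lim}(b).
\end{proof}

\begin{remark}
In \cite{Lim} the curve may be defined over a subfield $F'$ of $F$. Applying Theorem \ref{main}(a) to the Galois closure of $K/F'$ covers that setting too, provided that each sign depends only on the prime of $F'$ below it.
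\end{remark}

\section{Applications of Theorems \ref{criterion} and \ref{main}}\label{application section}

In this section $p=3$.

\subsection{Characteristic elements and rational points}

\begin{corollary}\label{consequences}
Let $E=E_t$ be one of the curves in Theorem \ref{main}. Then $E(K_\infty)$ is finitely generated. In the situation of part (b) of that theorem, a characteristic element of $X^{\s}_{\Si_0}(E/K_\infty)$ in $K_1(\mathrm{Frac}(\La)[G])$ is represented by an element of a maximal $\La$-order containing $\La[G]$.
\end{corollary}

\begin{proof}
The second assertion is \cite[Proposition 5.4]{Lim}, whose cotorsion hypothesis is now verified. For the first, let $K_j$ be the layers of $K_\infty/K$. Consider the part of $E(K_j)\ot\Q_3$ on which $\Ga$ acts by characters of order exactly $3^j$. At every supersingular prime it satisfies the plus condition if $j$ is even and the minus condition if $j$ is odd. The ranks of the $E(K_j)$ are therefore bounded by the sum of the $\la$-invariants for the two constant choices of signs. The torsion subgroup of $E(K_\infty)$ injects into the finite group of points of the reduction at a supersingular prime. Bounded rank and finite torsion imply finite generation \cite[Theorem 1.3]{G99}.
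\end{proof}

The curve $X_0(17)$ has $a_3=0$ and discriminant $-17^4$. Inertia at $17$ gives an element of order $3$ in its mod $3$ image, and the decomposition group at $3$ gives a Sylow $2$-subgroup of $\GL_2(\F_3)$. So the representation is surjective, which justifies the example in the introduction.

\subsection{Quasi-projectivity and the Kida formula when $\theta=2$}

Let $G$ have order $3$, and let $\chi$ be a nontrivial character of $G$. For a finitely generated $\La[G]$-module $X$ which is $\La$-torsion, write $\la_1(X)$ and $\la_\chi(X)$ for the multiplicities of $1$ and $\chi$ in $X\ot\overline{\Q}_3$. Projective $\Z_3[G]$-modules are free. So if $X/X[3^\infty]$ is quasi-projective, then $\la_\chi(X)=\la_1(X)$ (cf.\ \cite[Proposition 2.4]{Lim}). For non-primitive Selmer groups this equality is the Kida formula.

\begin{theorem}\label{sharp}
Let $\s=(+,+)$ or $(-,-)$. There are an imaginary quadratic field $F$ and a cyclic cubic extension $K/F$, with $3$ completely split in $K$, having the following property. For every $N\ge1$ there is a curve $E/F$, supersingular above $3$ and satisfying (S1)--(S3), such that $X^{\s}(E/K_\infty)$ is torsion with $\theta=2$ and
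\[ \la_\chi\big(X^{\s}_{\Si_0}(E/K_\infty)\big)-\la_1\big(X^{\s}_{\Si_0}(E/K_\infty)\big)\ge N\qquad\text{for all }\Si_0\supseteq\Phi_{K/F}.\]
In particular, none of these modules is quasi-projective modulo its $3$-power torsion.
\end{theorem}

We first construct $F$ and $K$. In the next two lemmas we use Section \ref{Selmer section} for the trivial extension of $F$, with $\F=\F_3$. We write $r$, $U'$ and $S_{\Si'}$ for the objects attached to the trivial module.

\begin{lemma}\label{even}
There are an imaginary quadratic field $F$ in which $3$ splits and a curve $E_0/F$ such that $E_0$ has surjective mod $3$ representation, has good reduction with $a_u=0$ at both primes above $3$, and has $r\ge1$.
\end{lemma}

\begin{proof}
Fix $E_*/\Q_3$ with good reduction and $a_3=0$. The quotient of the regular representation of $\GL_2(\F_3)$ by that group is a rational variety over $\Q$ \cite{Pl}. By weak approximation and Krasner's lemma, a homomorphism $\rho:\Gal(\overline{\Q}/\Q)\to\GL_2(\F_3)$ can therefore be prescribed up to conjugacy at finitely many places (cf.\ \cite[Section 5]{Sa}). We ask that $\rho$ be $E_*[3]$ at $3$, that complex conjugation act by $-1$, and that Frobenius at one further prime have order $3$.

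The character $\det\rho$ times the mod $3$ cyclotomic character is odd and is trivial on the decomposition group at $3$. It cuts out an imaginary quadratic field $F$ in which $3$ splits. The restriction $V$ of $\rho$ to $F$ has cyclotomic determinant. Its image contains subgroups of orders $16$ and $3$, so it is surjective.

The curve $E_*$ has a $\Q_3$-rational point of order $2$, because its reduction has four points. A $2$-isogeny changes the sign of the Weil pairing on $3$-torsion. So at each prime above $3$, either $E_*$ or a $2$-isogenous curve defines a local point of the line $\PP^1$ in Subsection \ref{family}. Weak approximation gives $E_0$.

Take a large finite set $S$ of places of $\Q$. By the Euler characteristic formula, $H^1(\Q_S/\Q,\rho\ot\Om_\infty)$ has corank at least $2$, since complex conjugation acts by $-1$. The quotient of the local cohomology at $3$ by $\mL^\pm$ has corank $1$. So the classes satisfying the signed condition have corank at least $1$. By Lemma \ref{signed local}(a), their restrictions to $F$ satisfy that condition at both primes above $3$. Restriction is injective, and so $r\ge1$.
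\end{proof}

For a cyclic cubic extension $K/F$ split above $3$ and unramified outside $\Si'$, let $S_{\Si'}(K)\subset H^1(F_{\Si'}/K,V\ot\Om_\infty)$ be defined by the signed conditions. Then $S_{\Si'}(K)^G=S_{\Si'}$. The maximal $T$-divisible submodule $\mathcal{D}$ of $S_{\Si'}(K)$ does not depend on $\Si'$.

\begin{lemma}\label{cubic}
There is a cyclic cubic extension $K/F$, split above $3$, such that $G$ acts trivially on $\mathcal{D}$.
\end{lemma}

\begin{proof}
Choose a finite set $W_0$ of primes outside $\Si$ such that $H^1(G_\Si,\mu_3)$ injects into $\bigoplus_{v\in W_0}H^1(F_v,\mu_3)$. By Poitou--Tate duality, for every finite set $W$ of primes outside $\Si\cup W_0$ the map
\[ H^1(G_{\Si\cup W_0\cup W},\Z/3)\lra\bigoplus_{v\in\Si}H^1(F_v,\Z/3)\oplus\bigoplus_{w\in W}\frac{H^1(F_w,\Z/3)}{H^1_{\mathrm{ur}}(F_w,\Z/3)}\]
is surjective. Add $W_0$ to $\Si$. Then for any nonempty finite set $W$ of primes outside $\Si$ with $Nw\equiv1\pmod3$, there is a cyclic cubic $K/F$ which is split above $3$, unramified outside $\Si\cup W$ and ramified at every prime of $W$.

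Apply Proposition \ref{generic} to our datum, with $m=r$ and with $\sigma_0$ acting on $V$ as a nontrivial unipotent element. We obtain $\sigma_1,\dots,\sigma_r$ and $b$. By part (a) of that proposition, the determinant of $(\ell_{\sigma_i})_i:U'\to\Om^r$ divides $T^b$. Put $a=9b+1$, and choose distinct primes $w_i\notin\Si$ with Frobenius $\sigma_i$ in $\mF_a$. Let $K$ be as above for $W=\{w_1,\dots,w_r\}$.

At each $w_i$, the ramified parts of the classes in $H^1(K,V\ot\Om_j)$ are killed by a power of $T$ independent of $j$. So the classes in $\mathcal{D}[T^a]$, being $T$-divisible in $\mathcal{D}$, are unramified there. Let $\mathcal{C}$ be the kernel of
\begin{equation}\label{localisation}
\mathcal{D}[T^a]\lra\bigoplus_iH^1_{\mathrm{ur}}(K_{w_i},V\ot\Om_a)\cong\Om_a^r .
\end{equation}

Take $x\in\mathcal{C}^G\subset S_{\Si\cup W}[T^a]$. By \eqref{reciprocity} and the bound on the determinant, the ramified parts of $x$ at the $w_i$ are killed by $T^b$. Thus $T^bx\in S_\Si[T^a]$. An unramified class which dies in a totally ramified extension is zero, so $\ell_{\sigma_i}(T^bx)=0$ for all $i$. Proposition \ref{generic}(b) gives $T^{3b}x=0$.

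The module $\mathcal{C}$ has a three-step filtration whose quotients embed in $\mathcal{C}^G$, so $T^{a-1}\mathcal{C}=0$. If $\mathcal{D}$ had corank greater than $r$, the kernel of \eqref{localisation} would contain a copy of $\Om_a$. Hence the corank is at most $r$, and $\mathcal{D}$ equals the divisible part of $S_\Si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $F$, $E_0$ and $K$ from the two lemmas. By Theorem \ref{main}, there is a curve $E_1$ congruent to $E_0$ with $X^{\s}(E_1/K_\infty)$ torsion. Enlarge $\Si$ to contain its bad primes, the primes ramified in $K$ and the primes excluded in Lemma \ref{reduction}.

Apply Theorem \ref{criterion} to the trivial extension of $F$ and our one datum, with $m=r$. Use Proposition \ref{sieve} as in the proof of Theorem \ref{main}, but now with $3^k\asymp L^2$ and $3^n\asymp L^5$. For large $Y$ we obtain a curve $E$ and primes $v_1,\dots,v_r$ satisfying the criterion, with $\sum_{v\in\mathcal{P}}g_v\ll L^4=o(3^n)$. Let $\Si'$ and $\Si_0$ be as in that theorem, and put
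\[ X=X^{\s}_{\Si_0}(E/K_\infty),\qquad X_1=X^{\s}_{\Si_0}(E_1/K_\infty).\]
By Lemma \ref{signed local}(a), the $3$-torsion subgroups of the two Selmer groups coincide. They are identified with $S_{\Si'}(K)$ by Shapiro's lemma. In particular $X/3X\cong X_1/3X_1$ as $\La[G]$-modules.

Inflation--restriction gives $X_G=X^{\s}_{\Si_0}(E/F_\infty)$, which is torsion. Since $X_G/3X_G$ has $\Om$-rank $r$, we have $\mu(X_G)\ge r$. Inequality \eqref{inequality} now forces
\begin{equation}\label{small}
\mu(X_G)=r,\qquad\la_1(X)=\la(X_G)=o(3^n).
\end{equation}
As $\mu(X_G)$ equals the rank of $X_G/3X_G$, we also get $\theta(X_G)=1$.

Let $g$ generate $G$, let $N_G=1+g+g^2$, and put $Z=X/N_GX$. This is a module over $\La[\zeta_3]$, in which $\pi=g-1$ satisfies $(\pi^2)=(3)$. By Lemma \ref{cubic}, the group $(g-1)(X/3X)$ is finite. Hence $\pi Z/\pi^2Z$ is finite, and $\pi Z$ is finitely generated over $\Z_3$ by Nakayama's lemma. So $Z$ is torsion with $\theta(Z)\le1$. Since $N_GX$ is a quotient of $X_G$, the module $X$ is torsion with $\theta(X)\le2$.

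By Theorem \ref{Lim}(b), the module $X$ is the cokernel of a square matrix over $\La[G]$. So $Z$ is the cokernel of a nonsingular square matrix over $\La[\zeta_3]$, and it has no nonzero finite submodule. Therefore $\pi Z$ is free over $\Z_3[\zeta_3]$, and
\[ \la_\chi(X)=\dim_{\F_3}\pi Z/\pi^2Z .\]
The right side depends only on $X/3X$. The same reasoning applies to $X_1$, and so $\la_\chi(X)=\la_\chi(X_1)$.

When the signed Selmer group of a curve $E'$ is cotorsion, \cite[Proposition 4.6(a)]{Lim} gives an exact sequence
\begin{equation}\label{imprimitive}
0\to\Sel^{\s}(E'/K_\infty)\to\Sel^{\s}_{\Si_0}(E'/K_\infty)\to\bigoplus_{w\mid\Si_0}H^1(K_{\infty,w},E'[3^\infty])\to0 .
\end{equation}
A prime $v\notin\Phi_{K/F}$ with $v\nmid 3$ splits completely in $K_\infty/F_\infty$, so it contributes a multiple of the regular representation of $G$. Take $E'=E_1$ and $v=v_1$. There are $3^n$ primes of $F_\infty$ above $v_1$. The reduction of $E_1$ is good there and Frobenius has eigenvalues $1$ and $-1$ on $V(-1)$, so each local cohomology group has $\Z_3$-corank one. Thus $\la_\chi(X)=\la_\chi(X_1)\ge3^n$.

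By \eqref{small}, the difference $\la_\chi(X)-\la_1(X)$ exceeds $N$ for large $Y$. By \eqref{imprimitive} for $E'=E$, this difference is the same for every $\Si_0\supseteq\Phi_{K/F}$, and $\theta$ does not depend on $\Si_0$. Finally, Theorem \ref{Lim}(a) rules out $\theta\le1$, so $\theta=2$.
\end{proof}

\end{document}
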